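\documentclass{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newproof{proof}{Proof}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cN}{{\mathcal N}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Rank instability of product groups
and commutators of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an infinite field. For arbitrarily large $n$ we construct
$n\times n$ matrices $X,Y,Z$ over $K$ such that $XY=YX$ and $XZ-ZX$ has rank
one, while a perturbation of rank proportional to $n$ is needed to make $X$
commute with both $Y$ and $Z$, even if the size is allowed to grow.
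We also prove that, over every field, a group that virtually retracts onto
$F_2\times\ZZ$ is not stable in the rank metric. Consequently, rank stability is
not preserved by direct products. It fails for $F_2\times F_2$, for braid groups
on at least three strands, and for all subgroups of right-angled Artin groups
that contain $F_2\times\ZZ$. This settles the rank metric version of a problem
solved for permutations in \cite{Io20}.
\end{abstract}

\maketitle

\section{Introduction}

In what follows $K$ is a field and $\Kb$ is its algebraic closure. Subspaces,
ranges and eigenspaces are always taken over $\Kb$; extending scalars does not
change ranks. We write $[A,B]=AB-BA$, and $F_d$ stands for the free group of rank
$d$. If $A$ is an $n\times n$ matrix and $A'$ is an $N\times N$ matrix with
$N\ge n$, we put
$$ \dist(A,A')=\rank\bigl(A'-(A\oplus 0)\bigr). $$
For a matrix $Y$ and a subspace $U$ we put
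$$ \partial(Y,U)=\dim(U+YU)-\dim U . $$
A tuple $(Y_1,\dots,Y_d)$ of $n\times n$ matrices is {\it $\eta$-expanding} if
$\max_i\partial(Y_i,U)\ge\eta\dim U$ for every subspace $U$ with $\dim U\le n/4$.

An {\it asymptotic representation} of a group $G$ is a sequence of maps
$\tau_j:G\to\GL_{n_j}(K)$ such that
$$ \rank\bigl(\tau_j(gh)-\tau_j(g)\tau_j(h)\bigr)=o(n_j) \qquad (g,h\in G). $$
The group $G$ is {\it rank-stable} over $K$ if for every such sequence there are
homomorphisms $\rho_j:G\to\GL_{N_j}(K)$, with $N_j\ge n_j$, such that
$\dist(\tau_j(g),\rho_j(g))=o(n_j)$ for all $g\in G$. This is the flexible form
of the notion, so our negative results also apply when $N_j=n_j$ is required.
Approximation in the rank metric was studied by Arzhantseva and P\u aunescu
\cite{AP17}, and rank stability was developed systematically by Bauer, Blachar
and Greenfeld \cite{BBG}.

Free groups are rank-stable, since one can keep the values of $\tau_j$ on a
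basis. It is natural to ask whether their direct products are. For
$F_2\times\ZZ$ the question is the following. If an invertible matrix almost
commutes with two others, can the three matrices be corrected, by perturbations
of small rank, so that the first commutes with the other two?
When the last two also almost commute with each other, Elek and Grabowski
\cite{EG21} obtained a positive result.

\begin{theorem}
Given $d$ and $\varepsilon>0$, there is $\delta>0$ with the following property.
If each of the complex $n\times n$ matrices $A_1,\dots,A_d$ is unitary or
self-adjoint and $\rank[A_i,A_j]\le\delta n$ for all $i,j$, then there are
commuting matrices $B_1,\dots,B_d$ with $\rank(A_i-B_i)\le\varepsilon n$.
\label{EG}
\end{theorem}

For permutations with the Hamming distance, Ioana \cite{Io20} answered the
question about products in the negative.

\begin{theorem}
If a countable group $\Gamma$ has a non-abelian free quotient and a countable
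group $\Lambda$ has an infinite cyclic quotient, then $\Gamma\times\Lambda$ is
not flexibly stable in permutations.
\label{Ioana}
\end{theorem}

Theorem \ref{Ioana} does not decide the matrix problem, because the correcting
matrices need not be permutations, or even unitary. Indeed, $F_2\times\ZZ$ is
stable in the normalized Hilbert--Schmidt norm \cite{IS21}, although
$F_2\times F_2$ is not \cite{Io21}. As far as we know, the rank stability of both
groups has remained open. We show that it fails over every field
(Theorem \ref{main}). Over an infinite field it fails as badly as possible: a
single commutator of rank one can cost a fixed proportion of the dimension to
repair (Theorem \ref{rankone}). By contrast, two complex matrices whose
commutator has rank one are simultaneously triangularizable, by a theorem of
Laffey \cite{La78}. Free abelian groups are not considered in this paper.

The use of expansion as an obstruction to stability goes back to Becker and
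Lubotzky \cite{BL20} and to Ioana \cite{Io20}. We replace spectral gap by
dimension expansion. The main point is that a dimension expander can almost
commute with a matrix that is far from the scalars. Over finite fields we need
the monotone expanders of Bourgain and Yehudayoff \cite{BY13}.

\begin{theorem}
There are constants $d$ and $c>0$ such that, for all sufficiently large $q$,
there are strictly increasing partial maps $\psi_1,\dots,\psi_d$ of
$\{1,\dots,q\}$ into itself with $|\bigcup_i\psi_i(A)|\ge(1+c)|A|$ whenever
$|A|\le q/2$.
\label{BY}
\end{theorem}

Over infinite fields we rely instead on the folded Wronskian estimate of
Guruswami and Kopparty \cite{GK16}, which Forbes and Guruswami \cite{FG15} used
to construct dimension expanders. We include its short proof. Let $\cP_n$ be the
space of polynomials of degree less than $n$. Once $\theta$ and $m$ are fixed, put
$$ \cN_\beta=\{f\in\cP_n : f(\beta\theta^i)=0 \ \textrm{ for } 0\le i<m\}. $$

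\begin{lemma}
Let $\theta,\beta_1,\dots,\beta_q$ be non-zero scalars. Assume that
$1,\theta,\dots,\theta^{n-1}$ are distinct, and that the $qm$ scalars
$\beta_j\theta^i$ $(0\le i<m)$ are distinct. If $U\subseteq\cP_n$ is a subspace
of dimension $r\le m$, then
$$ (m-r+1)\sum_{j=1}^q\dim(U\cap\cN_{\beta_j})\le r(n-r). $$
\label{wronskian}
\end{lemma}

\begin{proof}
We may assume that $r\ge1$. For a basis $f_1,\dots,f_r$ of $U$ let
$$ W(t)=\det\bigl(f_l(\theta^it)\bigr)_{0\le i<r,\ 1\le l\le r}. $$
A change of basis multiplies $W$ by a non-zero scalar. If the $f_l$ are monic of
distinct degrees $d_l$, then the coefficient of $t^{d_1+\dots+d_r}$ is the
Vandermonde determinant of the distinct scalars $\theta^{d_l}$. Hence $W\ne0$ and
$\deg W\le r(n-1)-\binom r2$. A basis with distinct orders of vanishing at $0$
shows that $t^{\binom r2}$ divides $W$. So $W$ has at most $r(n-r)$ non-zero
roots, counted with multiplicity.

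Now choose a basis whose first $e$ members span $U\cap\cN_{\beta_j}$. The first
$e$ columns vanish at $t=\beta_j\theta^h$ for $0\le h\le m-r$. Each of these
$m-r+1$ points is therefore a root of multiplicity at least $e$. \qed
\end{proof}

\section{Results}

We begin with the construction on which our results over infinite fields depend.

\begin{theorem}
Let $n=2m$, and let $\alpha\in K\setminus\{0\}$ have multiplicative order at
least $5n$ (possibly infinite). Then there are $n\times n$ matrices $Y$ and
$P=P^2$ over $K$ such that, with $X=Y^5$,

(a) $X$ is invertible and has $n$ distinct eigenvalues;

(b) $\rank PX(I-P)=1$ and $\rank(I-P)XP\le1$, so that $\rank[X,P]\le2$;

(c) the pair $(Y,P)$ is $\frac19$-expanding.
\label{key}
\end{theorem}

\begin{proof}
Put $\theta=\alpha^5$ and define $Y$ on $\cP_n$ by $(Yf)(t)=f(\alpha t)$. Then
$(Xf)(t)=f(\theta t)$. The monomials are eigenvectors of $X$ with the distinct
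non-zero eigenvalues $1,\theta,\dots,\theta^{n-1}$, which proves (a).

The values $f_i=f(\theta^i)$, $0\le i<n$, form a system of coordinates on
$\cP_n$. Let $P$ keep the coordinates with $i<m$ and annihilate the others. Thus
$$ \ker P=\cN_1 \qquad\textrm{and}\qquad \ran P=\cN_{\theta^m}. $$
We have $(Xf)_i=f_{i+1}$ for $i\le n-2$. Hence all coordinates of $PX(I-P)f$
vanish except the one with index $m-1$, which equals $f_m$. Likewise, all
coordinates of $(I-P)XPf$ vanish except possibly the one with index $n-1$. Since
$[X,P]=(I-P)XP-PX(I-P)$, this proves (b).

To prove (c), let $U$ be a subspace of dimension $r\le n/4$, and let $s$ be the
larger of $\partial(Y,U)$ and $\partial(P,U)$. We have
$\dim(U\cap\ker P)=r-\dim PU$ and $\dim(U\cap PU)\ge\dim PU-s$. Therefore
\begin{equation}
\dim(U\cap\cN_1)+\dim(U\cap\cN_{\theta^m})\ge r-s .
\label{split}
\end{equation}
Since $Y$ is invertible, $Y^jU\cap Y^{j+1}U$ has codimension at most $s$ in both
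$Y^jU$ and $Y^{j+1}U$. So $U\cap Y^jU$ has codimension at most $|j|s$ in $U$, for
every integer $j$. Moreover, $f\in\cN_{\alpha^j\beta}$ if and only if
$Y^jf\in\cN_\beta$. It follows that
$$ \dim(U\cap\cN_{\alpha^j\beta})=\dim(Y^jU\cap\cN_\beta)
   \ge\dim(U\cap\cN_\beta)-|j|s . $$
Summing over $-2\le j\le2$ and $\beta\in\{1,\theta^m\}$, and using
(\ref{split}), we obtain
$$ \sum_{j,\beta}\dim(U\cap\cN_{\alpha^j\beta})\ge5(r-s)-12s=5r-17s . $$
The scalars $\alpha^j\theta^i$ with $-2\le j\le2$ and $0\le i<n$ are $5n$
consecutive powers of $\alpha$, so they are distinct. By Lemma \ref{wronskian},
the sum is at most $r(n-r)/(m-r+1)$. This is at most $3r$, because $r\le m/2$.
Hence $17s\ge2r$, and so $s\ge r/9$. \qed
\end{proof}

An infinite field has elements of arbitrarily large order, so Theorem \ref{key}
applies to it for every even $n$.

We next show that exact commutation produces almost invariant subspaces of
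nearly prescribed dimension. The matrices $X'$, $Y'$, $Z'$ and $\Phi$ below may
have entries in $\Kb$, and $N$ may be arbitrarily large.

\begin{lemma}
Let $X$ be an $n\times n$ matrix whose eigenspaces have dimension at most $\mu$.
Let $X'$ be an $N\times N$ matrix, and let $\Phi$ be an $n\times N$ matrix of
rank $n$ with $\rank(\Phi X'-X\Phi)\le s$. Then there is a polynomial $p$ such
that $E=\ran\Phi p(X')$ satisfies
$$ n/4-s-\mu<\dim E\le n/4 . $$
If $Y'$ commutes with $X'$, then $\partial(Y,E)\le\rank(\Phi Y'-Y\Phi)$ for every
$n\times n$ matrix $Y$.
\label{chain}
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $X'$, repeated according to
algebraic multiplicity. Put $p_k(t)=(t-\lambda_1)\cdots(t-\lambda_k)$ and
$E_k=\ran\Phi p_k(X')$. Then $\dim E_0=n$, and $E_N=\{0\}$ by the
Cayley--Hamilton theorem. From
$$ (X-\lambda_kI)E_{k-1}\subseteq E_k+\ran(\Phi X'-X\Phi) $$
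we get $\dim E_{k-1}-\mu\le\dim E_k+s$. So we can take $p=p_k$, where $k$ is the
first index with $\dim E_k\le n/4$. If $Y'$ commutes with $X'$, it leaves
$\ran p(X')$ invariant, and hence $YE\subseteq E+\ran(\Phi Y'-Y\Phi)$. \qed
\end{proof}

\begin{corollary}
Under the assumptions of Lemma \ref{chain}, let $(Y_1,\dots,Y_d)$ be
$\eta$-expanding. If $Y_1',\dots,Y_d'$ commute with $X'$ and
$\rank(\Phi Y_i'-Y_i\Phi)\le s$ for all $i$, then
$$ s>\frac{\eta}{1+\eta}\Bigl(\frac n4-\mu\Bigr). $$
\label{obstruction}
\end{corollary}

\begin{proof}
For the subspace $E$ of Lemma \ref{chain} we have
$s\ge\eta\dim E>\eta(n/4-s-\mu)$. \qed
\end{proof}

It follows that the analogue of Theorem \ref{EG} for $F_2\times\ZZ$ is false.

\begin{corollary}
For every even $n$ there are unitary $n\times n$ matrices $X,Y,Z$ with $[X,Y]=0$
and $\rank[X,Z]\le2$ such that
$$ \max\{\dist(X,X'),\dist(Y,Y'),\dist(Z,Z')\}>\frac{n-4}{40} $$
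for all complex $N\times N$ matrices $X',Y',Z'$ $(N\ge n)$ with
$[X',Y']=[X',Z']=0$.
\label{unitary}
\end{corollary}

\begin{proof}
Take $\alpha=e^{2\pi i/(5n)}$ in Theorem \ref{key}, and declare the monomials to
be orthonormal. Then $X$ and $Y$ are unitary. Evaluation at the $n$-th roots of
unity is a multiple of a unitary map, so $P$ is an orthogonal projection and
$Z=I-2P$ is unitary. The pair $(Y,Z)$ is $\frac19$-expanding, since
$U+ZU=U+PU$. Apply Corollary \ref{obstruction} with $\mu=1$ and $\Phi=(I\ \ 0)$,
noting that $\Phi A'-A\Phi=\Phi(A'-(A\oplus0))$ for all $A$ and $A'$. \qed
\end{proof}

Unitary matrices never have a commutator of rank one, because a unitary matrix
of determinant $1$ cannot fix exactly a hyperplane. For general matrices, rank
one is attained.

\begin{theorem}
Let $K$ be infinite. For every $m\ge1$ there are $4m\times4m$ matrices
$\hat X,\hat Y,\hat Z$ over $K$ with
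$$ [\hat X,\hat Y]=0 \qquad\textrm{and}\qquad \rank[\hat X,\hat Z]=1 $$
such that
$$ \max\{\dist(\hat X,X'),\dist(\hat Y,Y'),\dist(\hat Z,Z')\}>\frac{m-2}{146} $$
for all $N\times N$ matrices $X',Y',Z'$ $(N\ge4m)$ with $[X',Y']=[X',Z']=0$.
\label{rankone}
\end{theorem}

\begin{proof}
Let $n=2m$, and let $X,Y,P$ be as in Theorem \ref{key}. Write $PX(I-P)=u\phi$ and
$(I-P)XP=v\psi$, with columns $u=Pu$, $v=(I-P)v$ and rows $\phi=\phi(I-P)$,
$\psi=\psi P$. Then
$$ \tilde X=X-(u+v)(\phi+\psi) $$
commutes with $P$, and $\rank(\tilde X-X)=1$. Define
$$ \hat X=\begin{pmatrix}X&0\\0&\tilde X\end{pmatrix},\qquad
   \hat Y=\begin{pmatrix}Y&0\\0&P\end{pmatrix},\qquad
   \hat Z=\begin{pmatrix}0&0\\I&0\end{pmatrix}. $$
Clearly $[\hat X,\hat Y]=0$, and the only non-zero block of $[\hat X,\hat Z]$ is
$\tilde X-X$.

Let $X',Y',Z'$ be as in the statement, and let $s$ be the largest of the three
distances. Extend $\hat X,\hat Y,\hat Z$ by zero to
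$\Kb^N=\Kb^n\oplus\Kb^n\oplus\Kb^{N-2n}$. Let $\Phi$ be the projection onto the
first summand and $J$ the inclusion of the second. Then
$$ \Phi\hat X=X\Phi,\qquad \Phi\hat Y=Y\Phi,\qquad
   \hat YJ=JP,\qquad \hat Z=J\Phi . $$
By Lemma \ref{chain}, there is a polynomial $p$ such that $E=\ran\Phi p(X')$
satisfies
\begin{equation}
n/4-s-1<\dim E\le n/4 \qquad\textrm{and}\qquad \partial(Y,E)\le s .
\label{E}
\end{equation}

We claim that $\partial(P,E)\le8s$. Put $R_Y=\ran(Y'-\hat Y)$,
$R_Z=\ran(Z'-\hat Z)$ and $R=R_Y+R_Z+Y'R_Z$, so that $\dim R\le3s$. The subspace
$L=\ran Z'$ has dimension at least $n-s$ and lies in $\ran J+R_Z$. Since $\ran J$
is invariant under $\hat Y$, we have $L+Y'L\subseteq\ran J+R$. Hence
$\partial(Y',L)\le4s$.

Now let $W=p(X')L$. As $Y'$ commutes with $X'$, we have $W+Y'W=p(X')(L+Y'L)$, and
so $\partial(Y',W)\le4s$. As $Z'$ commutes with $X'$, we have $W=\ran Z'p(X')$,
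while $JE=\ran\hat Zp(X')$. Therefore
$$ W\subseteq JE+R_Z \qquad\textrm{and}\qquad JE\subseteq W+R_Z . $$
The first inclusion gives $\dim W\le\dim E+s$. The second gives
$$ JPE=\hat YJE\subseteq Y'JE+R_Y\subseteq Y'W+R . $$
Thus $J(E+PE)\subseteq W+Y'W+R$, and the last subspace has dimension at most
$\dim E+s+4s+3s$. This proves the claim.

By (\ref{E}) and Theorem \ref{key}(c), we conclude that
$72s\ge\dim E>m/2-s-1$, which is the required inequality. \qed
\end{proof}

Adding a suitable scalar makes $\hat X,\hat Y,\hat Z$ invertible. The conclusion
then holds for invertible $X',Y',Z'$ with $292$ in place of $146$, since in that
case $N-4m$ is at most the distance.

Over a finite field the element $\alpha$ of Theorem \ref{key} is not available
for large $n$. The following substitute combines the leading term argument of
Dvir and Shpilka \cite{DS11} with a product in the spirit of Dvir and Wigderson
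\cite{DW10} and the random Cayley graphs of Alon and Roichman \cite{AR94}.

\begin{theorem}
There are constants $d$, $\eta>0$ and $C$ such that, for every field $K$ and
infinitely many $n$, there are an invertible $n\times n$ matrix $X$ and an
$\eta$-expanding tuple $(Y_1,\dots,Y_d)$ over $K$ for which the ranks of all
$[X,Y_i]$ and the dimensions of all eigenspaces of $X$ are at most $C\log n$.
\label{finite}
\end{theorem}

\begin{proof}
Let $q$ be large. Take the maps of Theorem \ref{BY} together with their
inverses, and call the resulting maps $\psi_1,\dots,\psi_e$. Applying that
theorem to a set $A\subseteq\{1,\dots,q\}$ or to its complement, we get
\begin{equation}
\sum_{i=1}^e|\psi_i(A)\setminus A|\ge c\min\{|A|,q-|A|\}.
\label{base}
\end{equation}

Let $\ell=\lfloor\exp(q/8)\rfloor$, and choose $c_1,\dots,c_q\in\ZZ/\ell\ZZ$
independently and uniformly. For a non-trivial character $\chi$, Hoeffding's
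inequality shows that $\sum_j{\rm Re}\,\chi(c_j)\ge q/2$ has probability at most
$\exp(-q/8)$. Hence some choice satisfies $\sum_j{\rm Re}\,\chi(c_j)<q/2$ for all
$\ell-1$ non-trivial characters. For this choice, Parseval's identity gives
\begin{equation}
\sum_{j=1}^q|(B+c_j)\setminus B|\ge\frac q2\,|B|\Bigl(1-\frac{|B|}{\ell}\Bigr)
\qquad(B\subseteq\ZZ/\ell\ZZ).
\label{fibre}
\end{equation}

Identify $\ZZ/\ell\ZZ$ with $\{0,\dots,\ell-1\}$. Order the set
$\Omega=\{1,\dots,q\}\times\ZZ/\ell\ZZ$ lexicographically, and put
$n=|\Omega|=q\ell$. Consider the partial maps
$\tilde\psi_i(j,t)=(\psi_i(j),t)$ and the bijection $\sigma(j,t)=(j,t+c_j)$. Let
$\sigma_+$ and $\sigma_-$ be the restrictions of $\sigma$ to the points with
$t<\ell-c_j$ and $t\ge\ell-c_j$, respectively. The $d=e+2$ maps $\tilde\psi_i$
and $\sigma_\pm$ are strictly increasing.

A partial map $\psi$ of $\Omega$ defines a matrix $Y_\psi$, which sends the basis
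vector with index $\omega$ to the one with index $\psi(\omega)$, or to $0$ if
$\psi(\omega)$ is undefined. Let $Y_1,\dots,Y_d$ be the matrices of our $d$ maps,
and let $X$ be the matrix of $(j,t)\mapsto(j,t+1)$. It is a direct sum of $q$
cyclic shifts, so its eigenspaces have dimension at most $q$. It commutes with
each $Y_{\tilde\psi_i}$ and with $Y_\sigma$. Each $Y_{\sigma_\pm}$ is $Y_\sigma$
times a coordinate projection that selects an interval in each of the $q$
cycles. Hence $\rank[X,Y_{\sigma_\pm}]\le2q$. Note that $q\le8\log n$.

It remains to prove expansion. Let $\dim U\le n/4$ and
$s=\max_i\partial(Y_i,U)$. Assign to each non-zero vector of $U$ the largest
index at which it is non-zero, and let $A$ be the set of indices so obtained.
Then $|A|=\dim U$. If $\psi$ is strictly increasing, the corresponding set for
$U+Y_\psi U$ contains $A\cup\psi(A)$. Therefore $|\psi(A)\setminus A|\le s$ for
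each of our $d$ maps, and so $|\sigma(A)\setminus A|\le2s$.

Let $A_t=\{j:(j,t)\in A\}$, $B=\{t:|A_t|>q/2\}$ and
$A^0=\{1,\dots,q\}\times B$. Summing (\ref{base}) over the sets $A_t$ shows that
$\Delta=|A\,\triangle\,A^0|\le es/c$. Put $g(a)=a(1-a/n)$. By (\ref{fibre}),
$$ \tfrac12\,g(|A^0|)\le|\sigma(A^0)\setminus A^0|\le2s+\Delta . $$
Since $g$ is $1$-Lipschitz on $[0,n]$, we obtain
$$ \tfrac34\dim U\le g(|A|)\le4s+3\Delta\le(4+3e/c)\,s . $$
This gives a value of $\eta$ that depends only on $c$ and $e$. \qed
\end{proof}

We now come to the main theorem. A group {\it virtually retracts onto}
$F_2\times\ZZ$ if one of its subgroups of finite index has a retract isomorphic
to $F_2\times\ZZ$.

\begin{theorem}
If $G$ virtually retracts onto $F_2\times\ZZ$, then $G$ is not rank-stable over
any field $K$. More precisely, there are a finite set $S\subseteq G$, a constant
$\gamma>0$ and maps $\tau_j:G\to\GL_{n_j}(K)$ with $n_j\to\infty$ such that

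(a) for fixed $g,h\in G$, the rank of $\tau_j(gh)-\tau_j(g)\tau_j(h)$ is $O(1)$
if $K$ is infinite, and $O(\log n_j)$ if $K$ is finite;

(b) for every homomorphism $\rho:G\to\GL_N(\Kb)$ and every $n_j\times N$ matrix
$\Phi$ of rank $n_j$,
$$ \max_{g\in S}\ \rank\bigl(\Phi\rho(g)-\tau_j(g)\Phi\bigr)\ge\gamma n_j . $$
\label{main}
\end{theorem}

\begin{proof}
Taking $\Phi=(I\ \ 0)$ shows that (a) and (b) contradict rank stability.

Use Theorem \ref{key} if $K$ is infinite and Theorem \ref{finite} otherwise. We
get fixed $d$ and $\eta$ and, for infinitely many $n$, an invertible matrix $X$
and an $\eta$-expanding tuple $(Y_1,\dots,Y_d)$. The ranks of the $[X,Y_i]$ and
the dimensions of the eigenspaces of $X$ are at most $\delta$, where $\delta=2$
or $\delta=C\log n$, respectively.

The group $F_{d+1}$ is a subgroup of finite index in $F_2$. Hence $G$ has a
subgroup $H$ of finite index $q$ with a retraction $\pi$ onto a subgroup
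$F\times\langle z\rangle$, where $F$ is free on $a_0,\dots,a_d$ and $z$ has
infinite order. Let $S=\{a_0,\dots,a_d,z\}$. Define a representation $\sigma$ of
$F$ by
$$ \sigma(a_0)=\begin{pmatrix}I&0\\I&I\end{pmatrix},\qquad
   \sigma(a_i)=\begin{pmatrix}I&Y_i\\0&I\end{pmatrix}\quad(1\le i\le d), $$
and put $\sigma(wz^k)=\sigma(w)(X\oplus X)^k$ for $w\in F$ and $k\in\ZZ$. The rank
of a commutator is unchanged when an entry is inverted, and it is subadditive
under products in each entry. Therefore
$$ \rank\bigl(\sigma(wz^k\cdot w'z^{k'})-\sigma(wz^k)\sigma(w'z^{k'})\bigr)
   \le|k|\,|w'|\,\delta , $$
where $|w'|$ is the word length of $w'$.

We induce $\sigma\circ\pi$ to $G$. Choose left coset representatives
$g_1=1,g_2,\dots,g_q$, and write $gg_l=g_{g\cdot l}\,h(g,l)$ with $h(g,l)\in H$.
Let $\tau(g)$ act on the direct sum of $q$ copies of $K^{2n}$, sending copy $l$
to copy $g\cdot l$ by the matrix $\sigma(\pi(h(g,l)))$. Since
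$h(gg',l)=h(g,g'\cdot l)\,h(g',l)$, the rank of $\tau(gg')-\tau(g)\tau(g')$ is at
most $\delta$ times a constant depending only on $g$ and $g'$. This proves (a),
with $n_j=2qn$.

Let $\Psi$ be the projection onto the first summand $K^n$ of the first copy. For
$g\in H$, the matrix $\tau(g)$ leaves invariant both the first copy and the sum of
the other copies, and it acts on the first copy as $\sigma(\pi(g))$. As
$(\sigma(a_i)-I)(\sigma(a_0)-I)=Y_i\oplus0$, we have
$$ \Psi\tau(z)=X\Psi \qquad\textrm{and}\qquad
   \Psi(\tau(a_i)-I)(\tau(a_0)-I)=Y_i\Psi\quad(1\le i\le d). $$
Let $\rho$ and $\Phi$ be as in (b), and let $s$ be the maximum appearing there.
The matrix $X'=\rho(z)$ commutes with each
$Y_i'=(\rho(a_i)-I)(\rho(a_0)-I)$. Moreover, $\Psi\Phi$ has rank $n$, and
$$ \rank(\Psi\Phi X'-X\Psi\Phi)\le s,\qquad
   \rank(\Psi\Phi Y_i'-Y_i\Psi\Phi)\le2s . $$
By Corollary \ref{obstruction}, $2s>\frac{\eta}{1+\eta}(n/4-\delta)$. Discarding
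the finitely many $n$ with $\delta>n/8$, we obtain (b) with
$\gamma=\eta/(32q(1+\eta))$. \qed
\end{proof}

A {\it right-angled Artin group} is generated by the vertices of a finite graph,
subject to the relations that adjacent vertices commute. These groups are
residually finite, and killing a set of vertices is a retraction onto the
right-angled Artin group on the remaining ones. For their subgroups, the
hypothesis of Theorem \ref{main} takes a simple form. The argument is close to
those of Antol\'{\i}n and Minasyan \cite{AM15} and Minasyan \cite{Mi21}. It uses
M.~Hall's theorem \cite{Ha49} that a finitely generated subgroup of a free group
is a free factor, and hence a retract, of a subgroup of finite index.

\begin{lemma}
If a subgroup $G$ of a right-angled Artin group $A$ contains $F_2\times\ZZ$, then
$G$ virtually retracts onto $F_2\times\ZZ$.
\label{raag}
\end{lemma}

\begin{proof}
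Let $Q\le A$ be either infinite cyclic or free of rank two. We claim that some
subgroup $A_0$ of finite index in $A$ has a homomorphism to a free group under
which the image of $Q\cap A_0$ is non-trivial in the first case and non-abelian
in the second.

Kill as many vertices as possible while keeping the image $Q'$ of $Q$ non-trivial
in the first case and non-solvable in the second. It suffices to prove the claim
for $Q'$ in the resulting group $A'$. Choose a vertex $v$ of $A'$. Let $B$ be
generated by the other vertices and $C$ by the neighbours of $v$. Then
$$ A'=F(B/C)\rtimes B, $$
where $F(B/C)$ is the free group on the conjugates $bvb^{-1}$, indexed by the
cosets $bC$. Killing $v$ is the projection onto $B$. By maximality,
$Q'\cap F(B/C)$ contains a non-trivial element in the first case, and two
non-commuting elements in the second. These involve finitely many distinct
cosets $b_1C,\dots,b_kC$.

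Being a retract of the residually finite group $B$, the subgroup $C$ is an
intersection of subgroups of finite index. Choose one of finite index,
$C_1\supseteq C$, for which the cosets $b_iC_1$ are distinct, and let $B_0$ be its
normal core in $B$. Since $B_0$ acts trivially on $B/C_1$, the rules
$bC\mapsto bC_1$ and $B_0\mapsto1$ define a homomorphism
$F(B/C)\rtimes B_0\to F(B/C_1)$. It is injective on the subgroup generated by
$b_1C,\dots,b_kC$, and the claim follows.

Now let $Q\times\langle z\rangle\le G$, where $Q$ is free of rank two and $z$ has
infinite order. By the claim for $\langle z\rangle$ and Hall's theorem, there are
a subgroup $H_1$ of finite index in $A$, a power $z_1\in H_1$ of $z$, and a
homomorphism $\chi:H_1\to\ZZ$ with $\chi(z_1)=1$. Apply the claim also to $Q$,
obtaining $A_0$. The image of $Q_1=Q\cap A_0\cap H_1$ is a non-abelian free
group, so there are $a,b\in[Q_1,Q_1]$ whose images do not commute. Note that
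$\chi(a)=\chi(b)=0$. By Hall's theorem again, a subgroup $H_2$ of finite index in
$A$ contains $a$ and $b$ and has a homomorphism $\phi:H_2\to F_2$ sending them to
a basis.

Choose $k\ge1$ with $z_1^k\in H_2$. Then $\phi(z_1^k)$ is central in $F_2$, and so
it is trivial. The subgroup
$$ H=\{g\in G\cap H_1\cap H_2 : \chi(g)\in k\ZZ\} $$
has finite index in $G$. The homomorphism $g\mapsto(\phi(g),\chi(g)/k)$ from $H$
to $F_2\times\ZZ$ sends $a,b,z_1^k$ to the standard generators. It has a section,
because $z_1^k$ commutes with $a$ and $b$. \qed
\end{proof}

Part (a) of our final corollary is the counterpart of Theorem \ref{Ioana} in the
rank metric. In particular, a direct product of two rank-stable groups need not
be rank-stable.

\begin{corollary}
The following groups satisfy the conclusions of Theorem \ref{main}, and so they
are not rank-stable over any field:

(a) $\Gamma\times\Lambda$, where a subgroup of finite index in $\Gamma$ maps onto
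$F_2$ and a subgroup of finite index in $\Lambda$ maps onto $\ZZ$; for instance,
$F_k\times F_l$ with $k\ge2$ and $l\ge1$;

(b) the braid groups on at least three strands, and the Baumslag--Solitar groups
$BS(k,\pm k)$ with $k\ge2$;

(c) every group that contains $F_2\times\ZZ$ and has a subgroup of finite index
embedding in a right-angled Artin group; for instance, every finitely generated
Coxeter group containing $F_2\times\ZZ$;

(d) every right-angled Artin group that is not a free product of free abelian
groups.
\end{corollary}

\begin{proof}
Part (a) holds because surjections onto free groups split. In (b), forgetting all
but three strands retracts the pure braid group onto the pure braid group on
three strands, which is $F_2\times\ZZ$. The group $BS(k,\pm k)$ has an infinite
cyclic normal subgroup with quotient $(\ZZ/k\ZZ)*\ZZ$. It therefore has a subgroup
of finite index of the form $F_r\times\ZZ$ with $r\ge2$. Part (c) follows from
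Lemma \ref{raag}, since every subgroup of finite index in $F_2\times\ZZ$ contains
a copy of $F_2\times\ZZ$. Finitely generated Coxeter groups virtually embed in
right-angled Artin groups by a theorem of Haglund and Wise \cite{HW10}. In (d),
some component of the graph is not complete, so it contains an induced path on
three vertices. Killing the other vertices is a retraction onto $F_2\times\ZZ$.
\qed
\end{proof}

\end{document}
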